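# A short proof of Grimmett's theorem on non-self-touching paths in plane graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an infinite plane graph that does not become a triangulation when its separating triangles are emptied. Grimmett proved that if the matching graph of $G$ has a doubly infinite non-self-touching path, then it has one that uses a diagonal. We give a short, self-contained proof, based on one rerouting lemma with two cases.

## 1. The theorem and its history

A *mosaic* is a connected simple plane graph such that

- every compact subset of $\mathbb R^2$ meets only finitely many vertices and edges, and
- every face is the interior of a cycle.

The *interior* of a cycle is the bounded open region that it encloses, and *inside* means "in the interior of". A *triangle* is a 3-cycle. A *triangulation* is a mosaic in which every face is the interior of a triangle.

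Let $G$ be a mosaic. A *diagonal* is a new edge joining two non-adjacent vertices on the boundary of a common face, which is necessarily non-triangular. The *matching graph* $G_*$ is $G$ together with all its diagonals. Both $G$ and $G_*$ are locally finite. The graph $G_\Delta$ is obtained from $G$ by deleting all vertices and edges that lie inside a triangle.

A *double ray* is a doubly infinite path. A path is *induced*, or *non-self-touching*, if only its consecutive vertices are adjacent.

**Theorem.** *Let $G$ be a mosaic such that $G_\Delta$ is not a triangulation. If $G_*$ has an induced double ray $P$, then $G_*$ has an induced double ray that contains a diagonal and differs from $P$ in only finitely many vertices.*

This contains the main theorem of Grimmett [3, Theorem 1.3]. That theorem is stated for the class $\mathcal G$ of infinite, locally finite, 2-connected, simple plane graphs with bounded faces and no accumulation points. It is standard that the faces of such a graph are bounded by cycles [6, Theorem 3], so every $G\in\mathcal G$ is a mosaic. We do not need the further hypothesis $G_\Delta\in\mathcal G$ made in [3].

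### Previous work

Rerouting induced paths is the combinatorial part of the Aizenman–Grimmett method for strict inequalities in percolation [1]. It is delicate even on standard lattices [2].

Grimmett and Li [4] proved that, for quasi-transitive $G\in\mathcal G$, the site percolation thresholds satisfy $p_c(G_*)<p_c(G)$ if and only if some induced double ray of $G_*$ contains a diagonal. They verified this condition for transitive non-triangulations, and for quasi-transitive graphs satisfying a metric criterion. Grimmett [3] then proved the general theorem. He deduced that, for quasi-transitive $G\in\mathcal G$, strict inequality holds exactly when $G_\Delta$ is not a triangulation.

The proof in [3] is the only earlier proof of the general theorem known to me. It uses exterior cycles, a nested sequence of cycles, and a rerouting proposition. The two parts of that proposition take six cases and nine further subcases [3, Sections 5–8]. Grimmett remarks that "it is tempting to hope for a neater and more appetising proof".

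### What is new

We keep two ideas from [3]. One is to work in the triangulation obtained by adding a site to each non-triangular face (see also [4] and [5, Section 2.3]) and then emptying all triangles. The other is to move the path one step at a time, using vertices within distance two of a vertex of the path.

In [3], the path is kept induced in the non-planar graph $G_*$ after every step. We keep it induced only in the triangulation, and treat the added sites like any other vertices. The path can then be moved through *any* prescribed vertex by a two-case argument (Lemma 2). We return to $G_*$ only once, at the end, by taking a shortest path, and a diagonal is then forced to appear.

Lemmas 1 and 3 are routine, and Lemma 1 is a form of the "oxbow removal" of [3, 4]. The proof uses only elementary plane topology.

## 2. The proof

We identify an induced path with its vertex set. A vertex set is *connected* if it induces a connected subgraph. Two vertex sets are *apart* if they are disjoint and no edge joins them. We write $U\approx U'$ if $U$ and $U'$ differ in only finitely many vertices.

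**Lemma 1 (shortcutting).** *Let $P$ be an induced double ray in a locally finite graph. Every connected set $U\approx P$ contains an induced double ray $Q\approx P$.*

*Proof.* Write $P=(p_i)_{i\in\mathbb Z}$. Choose $n\ge1$ so that every $p_i$ with $|i|\ge n$ lies in $U$ and has no neighbour in the finite set $U\setminus P$. Such a $p_i$ has no neighbours in $U$ other than $p_{i\pm1}$. So we obtain $Q$ by joining the tails $(p_i)_{i\le -n}$ and $(p_i)_{i\ge n}$ with a shortest path in $U$ from $p_{-n}$ to $p_n$. ∎

**Lemma 2 (rerouting).** *Let $T$ be a triangulation with no vertex or edge inside a triangle, and let $P$ be an induced double ray of $T$. Then every vertex $z$ of $T$ lies on an induced double ray $Q\approx P$.*

*Proof.* We first note two facts about an arbitrary vertex $v$.

**(a)** *The neighbours of $v$, in their cyclic order around $v$, form an induced cycle $C_v$.*

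Consecutive neighbours are adjacent because the faces are triangular. Adjacent neighbours are consecutive because the triangle they form with $v$ has nothing inside.

**(b)** *The set $S$ of vertices at distance exactly $2$ from $v$ is connected, and every $c\in C_v$ has a neighbour in $S$.*

Let $c^-$ and $c^+$ be the predecessor and successor of $c$ on $C_v$, and put $S_c=C_c\cap S$. By (a), $S_c$ is the cycle $C_c$ with the three consecutive vertices $c^-,v,c^+$ removed, so it is a path or is empty. The edge $cc^+$ lies on the face $vcc^+$ and on a second face $tcc^+$. The vertex $t$ is not adjacent to $v$, since a plane $K_4$ has a vertex inside a triangle. Hence $t\in S_c\cap S_{c^+}$. As $S=\bigcup_{c\in C_v}S_c$, this proves (b).

By induction on the distance from $z$ to $P$, we may assume that $z\notin P$ and that $z$ has a neighbour $v\in P$. Let $L$ and $R$ be the two rays of $P-v$, and let $u\in L$ and $w\in R$ be the neighbours of $v$ on $P$. Since $P$ is induced, $C_v\cap P=\{u,w\}$. It suffices to find

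> (∗) connected sets $X\approx L$ and $Y\approx R$ that are apart and that each contain a neighbour of $z$.

Indeed, Lemma 1 then gives an induced double ray $Q\approx P$ within $X\cup\{z\}\cup Y$. It meets both $X$ and $Y$, so it passes through $z$.

Take the arc of $C_v$ from $u$ to $w$ that contains $z$. Deleting $z$ splits it into two paths $A\ni u$ and $B\ni w$.

*Case 1: $L\cup A$ and $R\cup B$ are apart.* These two sets satisfy (∗).

*Case 2: some edge joins $L\cup A$ to $R\cup B$.* The rays $L$ and $R$ are apart. So are $A$ and $B$, by (a) and because $u$ and $w$ are not adjacent. By symmetry we may therefore assume that the edge is $xy$, with $x\in L\setminus\{u\}$ and $y\in B\setminus\{w\}$.

```
          +-------------------------+
          |                         |
          |     +---- Z ----- z     y
          |     |              \   /
          |     |               \ /
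   L ---- x --- o --- u -------- v -------- w ---- R
```

*Case 2, schematically. The edge $xy$ shields a detour $Z$ from $R$.*

Let $D\subseteq L\cup\{v,y\}$ be the cycle that follows $P$ from $x$ to $v$ and returns along the edges $vy$ and $yx$. It avoids $z$ and $R$. The vertices $u,z,y,w$ occur in this cyclic order around $v$, so the edges $vz$ and $vw$ leave $D$ on opposite sides. By the Jordan curve theorem, $D$ separates $z$ from $R$.

The vertex of $L$ next to $u$ lies in $S$. So by (b), there is a path in $S$ from a neighbour of $z$ to $L$. Its first vertex in $L$ is not $u$, because $u\notin S$. Let $Z$ be the part of the path strictly before that vertex; it may be empty.

The set $Z\cup\{z\}$ is connected and avoids $D$, so $Z$ is apart from $R$. It is also apart from $\{v\}$, since $Z\subseteq S$. Hence
$$X=(L\setminus\{u\})\cup Z,\qquad Y=\{v\}\cup R$$
satisfy (∗). ∎

**Lemma 3 (emptying triangles).** *Let $K$ be a triangulation with an induced double ray $P$. Then $K_\Delta$ is an induced subgraph of $K$, contains $P$, and is a triangulation.*

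*Proof.* Since $K$ is simple, an edge inside a triangle has an end inside that triangle. So $K_\Delta$ is an induced subgraph.

An induced path cannot enter and then leave the interior of a triangle, since two non-consecutive vertices of the path would lie on the triangle. Each triangle has only finitely many vertices inside, so $P\subseteq K_\Delta$. Likewise $K_\Delta$ contains every shortest path of $K$ between two vertices of $K_\Delta$, so it is connected.

Let $F$ be a face of $K_\Delta$, and choose a point $\xi\in F$ that lies in a face of $K$. Then $\xi$ is inside some triangle of $K$. All such triangles meet a fixed line segment from $\xi$ to a vertex of $P$, so there are only finitely many of them. Choose one, $\Gamma$, with maximal interior.

Suppose that a vertex of $\Gamma$ lies inside a triangle $\Gamma'$. Then the other two vertices lie inside or on $\Gamma'$. So do all three edges, since an edge with both ends on $\Gamma'$ is an edge of $\Gamma'$. This contradicts maximality. Hence $\Gamma\subseteq K_\Delta$, and its emptied interior is the face $F$. ∎

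**Proof of the Theorem.** We may assume that $P$ contains no diagonal, so that it is an induced double ray of $G$. Place a new vertex, called a *facial site*, in each non-triangular face of $G$, and join it to every vertex on the boundary of that face. This gives a triangulation $K$ with $G$ as an induced subgraph. Thus $P$ is induced in $K$. By Lemma 3, $T=K_\Delta$ is a triangulation that contains $P$ and is an induced subgraph of $K$.

We claim that $T$ contains a facial site. Suppose instead that $T\subseteq G$. Then $T\subseteq G_\Delta$, because every triangle of $G$ is a triangle of $K$. Also $G_\Delta\subseteq T$, because every face of $T$ is the interior of a triangle of $G$. So $G_\Delta=T$ is a triangulation, contrary to hypothesis.

By Lemma 2, $T$ therefore has an induced double ray $Q\approx P$ through a facial site $z$. It is also induced in $K$. Put $U=Q\cap V(G)$, so that $U\approx P$. The two neighbours on $Q$ of any facial site lie on a common face of $G$, and so are adjacent in $G_*$. Hence $U$ is connected in $G_*$. By Lemma 1, $U$ contains an induced double ray $P'\approx P$ of $G_*$.

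If $P'$ contained no diagonal, it would be a double ray of $K$ with all its vertices in $Q\setminus\{z\}$. But in $K$ this set induces two disjoint rays, which contain no double ray. So $P'$ contains a diagonal. ∎
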